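# Exact phase boundary and backreaction in the striped holographic insulator/superconductor transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the insulator/superconductor transition in the five-dimensional AdS soliton with a periodic chemical potential, keeping all Fourier modes. In the probe limit the insulating phase is the unit ball of a norm on chemical potentials. Every modulation lowers the critical mean chemical potential, and the charge density is continuous. Both statements reverse earlier conclusions. We find the phase boundary asymptotically at small and large wave number. Fast stripes act as a double-trace coupling, and at a resonant amplitude they turn the threshold of the $\Delta=5/2$ theory into that of the $\Delta=3/2$ theory. We then include the backreaction on the metric, to second order in the modulation and at arbitrary scalar charge $q$. For $\Delta=5/2$, every profile lowers the onset of condensation at every $q$. For $\Delta=3/2$, this holds if and only if $q^2\ge 3/64$.

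## 1 Introduction

The AdS soliton is dual to a gapped theory and serves as a holographic insulator. Nishioka, Ryu and Takayanagi [1] showed that a charged scalar condenses in this geometry once the chemical potential exceeds a value $\mu_*$. For $m^2=-15/4$ they found $\mu_*\approx0.84$ when the dual operator has dimension $\Delta=3/2$, and $\mu_*\approx1.88$ when $\Delta=5/2$. The backreacted homogeneous model was analyzed in [2].

Motivated by stripe order in the cuprates, Erdmenger, Ge and Pang [3] introduced the source

$$\mu(x)=\mu_0+\mu_1\cos Qx. \tag{1.1}$$

They worked in the probe limit and kept at most two Fourier modes. They concluded that modulation raises the critical value of $\mu_0$, and that for $\mu_0=0$ the charge density jumps by an amount proportional to $Q^2$. Backreaction was left open. A two-mode study of the four-dimensional soliton [4] also reported that modulation raises the threshold, measured there by the peak value of $\mu(x)$.

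Here we treat the model of [3] without truncation, for any smooth periodic $\mu(x,y)$ with mean $\mu_0$. We write $\mu_{0c}$ for the critical mean. Our results are the following.

- In the probe limit the ground state is insulating exactly when $\|\mu\|\le1$, for the norm defined in (3.1). Every nonconstant critical profile obeys
$$|\mu_0|<\mu_*<\max|\mu|. \tag{1.2}$$
For (1.1) the insulator fills a convex lobe in the $(\mu_0,\mu_1)$ plane, and the lobe grows with $Q$. The transition is continuous, with no jump in the charge density.

- We obtain the boundary of the lobe as $Q\to0$ and as $Q\to\infty$. At large $Q$ the two quantizations are described by one curve. For $\Delta=5/2$ there is a constant $g$ such that, at $\mu_1=gQ$, the value $\mu_{0c}$ tends to the homogeneous threshold of the $\Delta=3/2$ theory.

- With backreaction, let $\mu=\mu_0+\epsilon w(x,y)$, where $w\neq0$ has zero mean. Condensation sets in at
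$$\mu_{0c}=\mu_*/q+\epsilon^2\mu^{(2)}+O(\epsilon^3). \tag{1.3}$$
For $\Delta=5/2$ we prove that $\mu^{(2)}<0$ for all $w$ and all $q>0$. For $\Delta=3/2$ we prove that $\mu^{(2)}<0$ for all $w$ **if and only if $q^2\ge3/64$**.

The probe results hold at any amplitude. The last result concerns the second-order coefficient of perturbation theory, with no expansion in $1/q$ or $Q$.

Related work on black holes begins with the striped superconductor of [5]. Its large-$Q$ limit was examined in [6]. Enhancement of the critical temperature in backreacted lattices was found approximately or numerically in [7, 8]. Several of our tools are known. The convexity argument of section 5 goes back to [9], and a related uniqueness theorem for probe holographic superfluids appears in [10]. Thin resonant potentials are known to change Dirichlet into Robin conditions [11], and Robin conditions represent double-trace couplings [12]. To our knowledge, the phase boundary, its resonance and the critical charge are new.

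Section 2 sets up the model. Section 3 locates the threshold, and section 4 derives its asymptotics. Section 5 shows that this threshold is the thermodynamic transition in the probe limit. Section 6 treats the backreaction, and section 7 concludes.

## 2 The background

### 2.1 Basic setup

As in [3], the action and the soliton metric are

$$S=\int d^5x\sqrt{-g}\Big(R+12-\tfrac14F_{\mu\nu}F^{\mu\nu}-|\partial\Psi-iqA\Psi|^2-m^2|\Psi|^2\Big),\qquad m^2=-\tfrac{15}4,$$

$$ds^2=\frac1{z^2}\Big(\frac{dz^2}{h}-dt^2+dx^2+dy^2+h\,d\chi^2\Big),\qquad h=1-z^4,\quad \chi\sim\chi+\pi .$$

Until section 6 we take the probe limit and scale $q$ to one. We consider static, $\chi$-independent fields $A=\phi\,dt$ and $\Psi=z^{3/2}f$. With $\nabla=(\partial_x,\partial_y)$ and a prime for $\partial_z$, they obey

$$-(hf')'-\nabla^2f+\tfrac94z^2f=\phi^2f,\qquad \Big(\frac hz\phi'\Big)'+\frac1z\nabla^2\phi=2|f|^2\phi. \tag{2.1}$$

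Both fields are regular at the tip $z=1$. At $z=0$ we impose $\phi=\mu$, together with $f'=0$ for $\Delta=3/2$ or $f=0$ for $\Delta=5/2$.

A bar denotes the average over a unit cell. An integral with no stated measure is the cell average integrated over $0<z<1$. Constants $C$ may change from line to line. The scalar energy is

$$\mathcal E[f]=\int\Big(h|f'|^2+|\nabla f|^2+\tfrac94z^2|f|^2\Big).$$

It is defined on all finite-energy functions for $\Delta=3/2$, and on those vanishing at $z=0$ for $\Delta=5/2$. In both cases, sets of bounded energy are precompact in $L^2$. The homogeneous threshold is $\mu_*^2=\min\mathcal E[f]/\int|f|^2$. Its mode $f_*(z)$ is positive in the bulk, and we set

$$H_0=-\partial_zh\partial_z+\tfrac94z^2,\qquad H_0f_*=\mu_*^2f_*,\qquad I=\mathcal E[f_*]=\mu_*^2\int f_*^2 .$$

For $\Delta=3/2$, a constant trial function gives $\mu_*^2<3/4$.

### 2.2 The insulating solution

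When $f=0$, the potential is

$$\phi_\mu=\sum_k\hat\mu_k\,a_{|k|}(z)\,e^{ik\cdot x},\qquad \Big(\frac hza_Q'\Big)'=\frac{Q^2}za_Q,\qquad a_Q(0)=1. \tag{2.2}$$

By the maximum principle, $|\phi_\mu|\le\max|\mu|$ and $0<a_Q\le1$, and $a_Q(z)$ is strictly decreasing in $Q$ for $z>0$. We also need two uniform estimates:

$$1-a_Q\le\frac{\pi^2}{32}Q^2,\qquad |a_Q(z)-b(Qz)|\le CQ^{-4},\qquad b(s)=sK_1(s). \tag{2.3}$$

The first follows from $-a_Q'=Q^2(z/h)\int_z^1a_Q\,dt/t$, which also gives $a_Q'\le0$. For the second, the difference $d=a_Q-b(Qz)$ vanishes at $z=0$ and satisfies

$$-z(hd'/z)'+Q^2d=-Q^{-2}s\,\partial_s(s^3\partial_sb),\qquad s=Qz.$$

The right side is uniformly $O(Q^{-2})$, so the maximum principle gives the claim.

## 3 The critical chemical potential

### 3.1 Arbitrary periodic modulation

Define

$$\|\mu\|^2=\sup_{f\ne0}\frac{\int\phi_\mu^2|f|^2}{\mathcal E[f]}. \tag{3.1}$$

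By compactness the supremum is attained. The maximizer is positive and unique up to a factor. It remains the lowest mode on any multiple of the unit cell, because it has no nodes. The insulator therefore acquires its first static zero mode at $\|\mu\|=1$.

The map $\mu\mapsto\phi_\mu$ is linear. For each $f$, the quantity $(\int\phi_\mu^2|f|^2)^{1/2}$ is thus a seminorm in $\mu$. It follows that (3.1) is a translation-invariant norm.

Inserting $f_*$ gives a lower bound on this norm, and the maximum principle gives an upper bound:

$$\mu_0^2+\sum_{k\ne0}|\hat\mu_k|^2\,\frac{\int a_{|k|}^2f_*^2}{\int f_*^2}\ \le\ \mu_*^2\|\mu\|^2\ \le\ \max\mu^2. \tag{3.2}$$

If $\mu$ is not constant, the sum is positive, and the upper bound is strict by the strong maximum principle. Setting $\|\mu\|=1$ proves (1.2). Modulation lowers the critical mean and raises the critical peak.

### 3.2 A single mode

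For (1.1), the set $\|\mu\|\le1$ is convex and invariant under separate sign changes of $\mu_0$ and $\mu_1$. It has the form $|\mu_0|\le\mu_{0c}(\mu_1)$, $|\mu_1|\le\mu_{1c}$, with $\mu_{0c}$ even and concave. By (3.2), $\mu_{0c}$ has a strict maximum at $\mu_1=0$. Hence it decreases strictly with $|\mu_1|$.

To find the dependence on $Q$, take $\mu_0\ge0$, $\mu_1>0$ and $\theta=Qx$. Let $f(z,\theta)$ be the maximizer. Define $\tilde f$ as the larger of $f(z,\theta)$ and $f(z,\pi-\theta)$ where $\cos\theta>0$, and as the smaller where $\cos\theta<0$.

This rearrangement preserves each term of $\mathcal E$. At each $z$ it preserves $\overline{f^2}$ and $\overline{f^2\cos^2\theta}$, and it gives

$$\overline{\tilde f^2\cos\theta}\ \ge\ \big|\overline{f^2\cos\theta}\big|.$$

So $\tilde f$ is also a maximizer, and $\tilde f=f$. Now lower $Q$ while holding $f(z,\theta)$ fixed. The denominator of (3.1) does not increase. The numerator increases strictly, because $a_Q$ does. Thus $\|\mu\|$ is strictly decreasing in $Q$, and the lobe grows with $Q$.

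The value $\mu_{0c}\approx1.4$ reported in [3] for $\Delta=3/2$ and $Q=1$ is excluded, since $\mu_{0c}<\mu_*<\sqrt3/2$. In the corresponding two-mode solution the condensate is largest at the minima of $\mu$. We have just shown that the lowest mode is concentrated on the maxima.

## 4 Slow and fast stripes

Let $\ell$ be the lowest eigenvalue of $H_0-\nabla^2-\phi_\mu^2$. It has the same sign as $1-\|\mu\|$.

### 4.1 Small wave number

Write $\mu=\mu_p(1-\delta+\delta\cos\theta)$ with $0<\delta\le1$ fixed, so that $\mu_p$ is the peak value. By (3.2), the critical $\mu_p$ stays bounded as $Q\to0$. By (2.3), replacing $a_Q$ by one changes $\ell$ by $O(Q^2)$. The problem then separates into $H_0$ and $-Q^2\partial_\theta^2+W$, with $W=-\mu(\theta)^2$.

For a smooth $W$ on the circle with nondegenerate global minima, the lowest eigenvalue of the second operator is $\min W+Q\sqrt{W''/2}+O(Q^2)$, where $W''$ is taken at the flattest minimum [13]. Hence

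$$\ell=\mu_*^2-\mu_p^2+Q\mu_p\sqrt\delta+O(Q^2),$$

and the phase boundary is

$$\mu_0+\mu_1=\mu_*+\tfrac12\sqrt\delta\,Q+O(Q^2). \tag{4.1}$$

In particular, $\mu_{1c}=\mu_*+Q/2+O(Q^2)$. The values $1.18$ and $2.68$ found in [3] at $Q=0.01$ approximate $\sqrt2\,\mu_*$. That is the threshold obtained when $f$ is forced to be independent of $x$.

### 4.2 Large wave number

The limiting problem contains a double-trace coupling $\kappa$:

$$\Lambda(\kappa)=\min_{G(z)}\frac{\int\big(hG'^2+\frac94z^2G^2\big)-\kappa\,G(0)^2}{\int G^2}.$$

This function is strictly decreasing. At $\kappa=0$ it equals $\mu_*^2$ for $\Delta=3/2$, and as $\kappa\to-\infty$ it tends to $\mu_*^2$ for $\Delta=5/2$. The regular solution of $H_0G=0$ is ${}_2F_1(\frac38,\frac38;1;1-z^4)$. Its expansion at $z=0$ shows that $\Lambda$ vanishes at

$$\kappa_c=-\frac{G'(0)}{G(0)}=\frac{4\,\Gamma(3/4)\,\Gamma(5/8)^2}{\Gamma(1/4)\,\Gamma(3/8)^2}.$$

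Next we define a constant $g$ and a boundary-layer profile $U(s,\theta)$ on the half cylinder $s>0$.

**• Operator dimension $\Delta=3/2$.** Set $g=0$ and $U=1$.

**• Operator dimension $\Delta=5/2$.** Set

$$g^{-2}=\sup_{U(0,\theta)=0}\frac{\int_0^\infty\overline{b^2U^2\cos^2\theta}\,ds}{\int_0^\infty\overline{U_s^2+U_\theta^2}\,ds}.$$

Since $\overline{U^2}$ is at most $s$ times the denominator and $b$ decays exponentially, the supremum is attained. The maximizer is positive and unique up to scale, so it has period $\pi$ in $\theta$. It solves

$$-U_{ss}-U_{\theta\theta}=g^2b^2\cos^2\theta\;U .$$

Its mean is concave, with an exponentially small second derivative, and increases to a finite limit. We normalize this limit to one. The other Fourier modes decay exponentially. By Hopf's lemma, $U$ is bounded above and below by positive multiples of $\min(s,1)$.

In both cases put

$$c=\int_0^\infty\overline{b^2U^2\cos^2\theta}\,ds,\qquad \mu_1^2=g^2Q^2+\frac\kappa cQ. \tag{4.2}$$

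For $\Delta=3/2$ this gives $c=3\pi^2/64$ and requires $\kappa\ge0$. We claim that, at fixed $\kappa$ and $\mu_0$,

$$\lim_{Q\to\infty}\ell=\Lambda(\kappa)-\mu_0^2. \tag{4.3}$$

To prove this, substitute $f=U(Qz,\theta)\,G(z,\theta)$ and integrate by parts. We use (2.3) and the bound $(z^4U')'/U=O(Q^{-2})$. The result is

$$\mathcal E[f]-\int\phi_\mu^2f^2=\int U^2\Big[hG'^2+Q^2G_\theta^2+\big(\tfrac94z^2-\mu_0^2-Qv+O(Q^{-2})\big)G^2\Big], \tag{4.4}$$

where

$$v=\frac\kappa c\,b^2\cos^2\theta+2\mu_0\frac{\mu_1}Q\,b\cos\theta .$$

The function $v$ decays exponentially in $s$, uniformly in $Q$. Since $U$ has period $\pi$, we have $\int_0^\infty\overline{U^2v}\,ds=\kappa$. Trial functions $G(z)$ then give $\limsup\ell\le\Lambda(\kappa)-\mu_0^2$.

For the lower bound, let $D=\int U^2(hG'^2+Q^2G_\theta^2+G^2)$ and $G_0(\theta)=G(1/Q,\theta)$. For $z\le1/2$, the Cauchy–Schwarz inequality gives

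$$\overline{|G-G_0|^2}\le CD\,(s+s^{-1})/Q .$$

Here the $s^{-1}$ term is needed only for $\Delta=5/2$, where it is compensated by $U^2\le Cs^2$. The trace inequality on $1/Q<z<1/2$ and the Poincaré inequality in $\theta$ give, for any $\sigma>0$,

$$\overline{G_0^2}\le\sigma D+C_\sigma\int U^2G^2,\qquad \overline{|G_0-\overline{G_0}|^2}\le CD/Q .$$

For $z>1/2$, the term $Qv$ is exponentially small. Combining these estimates,

$$\int QvU^2G^2=\kappa\,\big(\overline{G_0}\big)^2+O(DQ^{-1/2}).$$

It follows from (4.4) that normalized minimizers have bounded $D$. Their $\theta$-dependent part tends to zero, as does their norm in the layer $z<1/Q$. Extend $\overline G$ as a constant across this layer. A subsequence converges weakly in energy, strongly in $L^2$ and uniformly near $z=0$. Lower semicontinuity gives $\liminf\ell\ge\Lambda(\kappa)-\mu_0^2$, which proves (4.3).

The phase boundary at large $Q$ is therefore

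$$\mu_{0c}\to\sqrt{\Lambda(\kappa)}\quad(\kappa<\kappa_c),\qquad \mu_{1c}^2=g^2Q^2+\frac{\kappa_c}cQ+o(Q). \tag{4.5}$$

For $\Delta=3/2$, the tip of the lobe lies at $\mu_{1c}\simeq(8/\pi)\sqrt{\kappa_cQ/3}$.

For $\Delta=5/2$, monotonicity in $\mu_1$ shows that $\mu_{0c}$ tends to the homogeneous value $1.88$ whenever $\mu_1/Q$ tends to a number below $g$. It then drops to zero within a window of order one around $\mu_1=gQ$. Exactly at $\mu_1=gQ$ we have $\kappa=0$, and $\mu_{0c}$ tends to the $\Delta=3/2$ value $0.84$. Both thresholds of [1] thus appear on the phase boundary of a single theory.

## 5 The grand canonical potential

Write $\phi=\phi_\mu+\xi$, with $\xi=0$ at $z=0$. The cross term between $\phi_\mu$ and $\xi$ drops out of the Maxwell action, and the Maxwell counterterm depends only on $\mu$. After solving Gauss's law, the grand potential density relative to the insulator is

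$$\Omega[f]=\mathcal E[f]-\mathcal W[f],\qquad \mathcal W[f]=\min_\xi\int\Big[\frac{h\xi'^2+|\nabla\xi|^2}{2z}+(\phi_\mu+\xi)^2|f|^2\Big]. \tag{5.1}$$

The minimizing $\xi$ is unique, and $|\phi|\le\max|\mu|$ by the maximum principle. Consequently $\mathcal W$ is continuous under $L^2$ convergence of $f$.

**• The case $\|\mu\|\le1$.** The trial choice $\xi=0$ gives $\mathcal W[f]\le\int\phi_\mu^2|f|^2\le\mathcal E[f]$. For $f\ne0$, the first inequality is strict unless $\phi_\mu f=0$, and in that case the second is strict. Hence $\Omega[f]>0$. A nonzero solution of (2.1) would satisfy $\mathcal E=\int\phi^2|f|^2\le\mathcal W$. So there is no condensed solution at all.

**• The case $\|\mu\|>1$.** As $t\to0$, the minimizing $\xi$ for $tf$ tends to zero, and $\mathcal W[tf]/t^2\to\int\phi_\mu^2|f|^2$. Hence $\inf\Omega<0$.

To bound $\Omega$ below, choose a trial $\xi$ that cuts $\phi_\mu$ off smoothly, so that $\phi=0$ for $z>\sigma$. Since $\int_{z<\sigma}|f|^2\le C\sigma\mathcal E[f]$, a small $\sigma$ gives $\Omega\ge\frac12\mathcal E-C$. A minimizer therefore exists. Its modulus is also a minimizer and is positive in the bulk, so its phase is constant.

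For uniqueness, regard $\Omega$ as a functional of $n=f^2$. The energy $\mathcal E$ is convex in $n$ [9]. The functional $\mathcal W$ is concave, because it is a minimum of affine functionals. Two positive minimizers must saturate both inequalities. Equality for $\mathcal E$ makes them proportional, and equality for $\mathcal W$ gives them the same $\phi$. The second equation of (2.1) then makes them equal.

**• Continuity.** Along a smoothly convergent sequence of sources, the minimizers have bounded energy and every limit point is a minimizer. By uniqueness, $f$ depends continuously on $\mu$ in $L^2$, and it tends to zero at $\|\mu\|=1$. The charge density $\rho$ is defined by

$$\phi=\mu-\tfrac12z^2\ln z\,\nabla^2\mu-\rho z^2+\dots \tag{5.2}$$

Let $\rho_{\rm ins}$ be its value for $\phi_\mu$. For any smooth periodic test function $\gamma$, Green's identity gives

$$\overline{\gamma\,(\rho-\rho_{\rm ins})}=\int\phi_\gamma\,\phi\,f^2 .$$

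The right side is bounded by $\max|\gamma|\max|\mu|\int f^2$. No Fourier component of $\rho$ can jump at the transition.

The apparent jump in [3] arises because the insulator is polarized, so that $\rho_{\rm ins}\neq0$. If the logarithm in (5.2) is omitted and $\rho$ is read off at a cutoff $z_c$, its amplitude contains $\frac12\mu_1Q^2\ln(1/z_c)$. This is the cutoff-dependent $Q^2$ term of [3], and it is present on both sides of the transition.

## 6 Backreaction

### 6.1 The shift of the onset

We now restore $q$ and take $\mu=\mu_0+\epsilon w$. At the onset the scalar does not backreact. Neither does $\mu_0$, since it carries no field strength. The electric field changes the metric at order $\epsilon^2$, and this changes $\phi$ only at order $\epsilon^3$. Define

$$\Phi=\overline{\phi_w^2},\qquad X=\overline{|\nabla\phi_w|^2},\qquad Z=h\,\overline{\phi_w'^2}.$$

Second-order perturbation theory for the zero mode gives

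$$2q\mu_*\,\mu^{(2)}\int f_*^2=\mathcal G-q^2\Big(\int f_*^2\Phi+\Pi\Big), \tag{6.1}$$

where

$$\Pi=4\mu_*^2\sum_{k\neq0}|\hat w_k|^2\int a_{|k|}f_*\,(H_0+k^2-\mu_*^2)^{-1}a_{|k|}f_*\ \ge0 .$$

The term $\mathcal G$ is the contribution of the metric. We now compute it.

Since $f_*$ is homogeneous and isotropic, only the cell-averaged, isotropic part of the metric perturbation contributes. This part solves the linearized Einstein equations with the averaged source. We write it in the gauge

$$ds^2=-N^2dt^2+Y^2(dx^2+dy^2)+B^2d\chi^2+V^2du^2,\qquad V\propto NY^2B .$$

The boundary is at $u=0$, and $B\propto e^{-u}$ near the tip $u=\infty$. The background has

$$u=-\tfrac12\ln h,\qquad N=\frac1z,\qquad B=\frac{\sqrt h}z,\qquad V=\frac1{4\sinh u}=\frac{\sqrt h}{2z^4}.$$

The Einstein equations read $R_{\mu\nu}=-4g_{\mu\nu}+\frac12\big(F_{\mu\lambda}F_\nu{}^\lambda-\frac16g_{\mu\nu}F^2\big)$. In this gauge $R^t{}_t=-V^{-2}\partial_u^2\ln N$, and similarly for $x$, $y$ and $\chi$.

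Let $\epsilon^2\nu$, $\epsilon^2\beta$ and $\epsilon^2\lambda$ be the perturbations of $\ln N$, $\ln B$ and $\ln V$. A dot denotes $\partial_u$. The $t$ component, the $\chi$ component and the sum of all four give

$$\ddot\nu=8V^2\lambda+\frac{e_x+e_z}3,\qquad \ddot\beta=8V^2\lambda-\frac{e_x+e_z}6,\qquad L\lambda=\frac{e_z}6-\frac{e_x}3, \tag{6.2}$$

where

$$L=-\partial_u^2+32V^2,\qquad e_x=V^2z^4X,\qquad e_z=V^2z^4Z .$$

Holding the boundary geometry fixed requires $\lambda=0$ and $\nu=\beta$ at $u=0$. Then $\lambda=O(u)$. At the tip all three derivatives vanish, and the absence of a conical singularity requires $\beta=\lambda$ there.

A homogeneous mode with $\omega=q\mu_0$ obeys $\ddot\psi=V^2(m^2-\omega^2/N^2)\psi$. Its background value is $\psi=z^{3/2}f_*$. Put $p=2\mu_*^2V^2z^2\psi^2$, so that $p\,du=\mu_*^2f_*^2\,dz$ and $\int_0^\infty p\,du=I$. Varying the mode equation and integrating against $\psi$ gives

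$$\tfrac12\mathcal G=\int_0^\infty\Big[-\tfrac{15}2V^2\psi^2\lambda+p\,(\nu-\lambda)\Big]du. \tag{6.3}$$

There is no boundary term in either quantization, because $\lambda=O(u)$ does not mix the falloffs $u^{3/8}$ and $u^{5/8}$.

Introduce the nonnegative functions

$$M(u)=\int_0^\infty p(u_1)\min(u,u_1)\,du_1,\qquad P(u)=Iu-M(u).$$

They satisfy $\ddot P=-\ddot M=p$. Let $\eta$ be the solution of

$$L\eta=V^2\big(24P+\tfrac{15}2\psi^2\big),\qquad \eta(0)=0,\quad\dot\eta(\infty)=0. \tag{6.4}$$

It exists and is unique, since the homogeneous solutions are $\coth u$ and $u\coth u-1$.

Now split $\nu-\lambda=(\nu-\beta)+(\beta-\lambda)$. Integrating by parts and using (6.2) gives

$$\int_0^\infty p\,(\nu-\beta)\,du=-\tfrac12\int_0^\infty M(e_x+e_z)\,du,$$

$$\int_0^\infty p\,(\beta-\lambda)\,du=-\int_0^\infty P\big(24V^2\lambda+\tfrac12e_x\big)du .$$

The terms of (6.3) that still contain $\lambda$ combine into $-\int\lambda L\eta\,du=-\int\eta L\lambda\,du$. Using (6.2) once more, together with $V^2du=dz/(2z^5)$, we arrive at

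$$\mathcal G=\int\frac1z\Big[\Big(\frac\eta3-\frac{Iu}2\Big)X-\frac{\eta+3M}6\,Z\Big]. \tag{6.5}$$

The coefficients of $X$ and $Z$ do not depend on the profile $w$. We bound them by the comparison principle for $L$: if $Ly\ge0$, $y(0)=0$ and $\dot y(\infty)\ge0$, then $y\ge0$. In particular $\eta\ge0$. We will use

$$Lu=32V^2u,\qquad Lz^j=V^2\big[(32+4j-j^2)z^j+j^2z^{j+4}\big]. \tag{6.6}$$

### 6.2 Operator dimension $\Delta=5/2$

Here $f_*(0)=0$, so the Cauchy–Schwarz inequality gives

$$\psi^2\le Iz^3\int_0^z\frac{dz_1}{h(z_1)}=I\sum_{j\ge1}\frac{z^{4j}}{4j-3}\le I\sum_{j\ge1}\frac{z^{4j}}j=2Iu .$$

Since $P\le Iu$, we have $L\eta\le39V^2Iu$, and hence $\eta\le\frac{39}{32}Iu$. The coefficient of $X$ in the square bracket of (6.5) is then at most $-\frac3{32}Iu$. The coefficient of $Z$ is negative as well.

Thus $\mathcal G<0$. Gravity and the gauge coupling both lower the onset, and $\mu^{(2)}<0$ for every $q$ and every $w$.

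### 6.3 Operator dimension $\Delta=3/2$

In this case the two effects can compete. We will prove that

$$\mathcal G<\frac3{64}\int f_*^2\Phi \tag{6.7}$$

for every $w$, and that the constant is optimal.

**• The homogeneous mode.** Normalize $f_*(0)=1$ and put $J=-hf_*'$. Then $J(0)=J(1)=0$, and $J'=(\mu_*^2-\frac94z^2)f_*$ changes sign once, from positive to negative. Hence $J\ge0$ and $f_*\le1$.

The function $J-\frac34(z-z^3)$ also vanishes at both ends. Its derivative is

$$\big(\tfrac94z^2-\mu_*^2\big)(1-f_*)+\mu_*^2-\tfrac34 .$$

This is negative for $z\le\frac23\mu_*$ and increasing afterwards. Therefore $J\le\frac34(z-z^3)$, and $-f_*'\le\frac34z$. It follows that

$$1-\tfrac34z^2\le f_*^2\le1,\qquad I\ge\tfrac94\int z^2\big(1-\tfrac38z^2\big)^2>\tfrac9{20}. \tag{6.8}$$

**• Bounds on the kernel.** We claim that

$$\eta\le\tfrac3{14}z^3+\tfrac34Iu,\qquad \eta+3M\ \ge\ \vartheta:=\tfrac3{14}z^3+\tfrac9{320}z^5-\tfrac{45}{112}z^7. \tag{6.9}$$

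The first bound follows by comparison from (6.6), $\psi^2\le z^3$ and $P\le Iu$. For the second, use $LM=p+32V^2M$, the bounds (6.8) and $u\ge z^4/2$. They give

$$V^{-2}L(\eta+3M)\ \ge\ \tfrac{15}2\psi^2+24Iu\ \ge\ \tfrac{15}2z^3+\tfrac{27}5z^4-\tfrac{45}8z^5 .$$

On the other hand,

$$V^{-2}L\vartheta=\tfrac{15}2z^3+\tfrac{243}{320}z^5-\tfrac{279}{112}z^7+\tfrac{45}{64}z^9-\tfrac{315}{16}z^{11}\ \le\ \tfrac{15}2z^3+\tfrac78z^5-\tfrac32z^7 .$$

The difference is at least $z^4\big(\frac{27}5-\frac{13}2z+\frac32z^3\big)\ge\frac25z^4$. The comparison principle completes the proof of (6.9).

**• Two Maxwell identities.** Equation (2.2) implies, mode by mode,

$$(hZ/z^2)'=hX'/z^2,\qquad (h\Phi'/z)'=2(X+Z)/z,\qquad \Phi'\le0 .$$

We integrate the first relation against $z^5$. We integrate the second against a function $K(z)$ that is $O(z^3)$ at the boundary and at most logarithmic at the tip. This yields

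$$\int z^2\big[(3-7z^4)X-5hZ\big]=0, \tag{6.10}$$

$$\int\frac Kz(X+Z)=-\frac12\int\frac{hK'}z\,\Phi'. \tag{6.11}$$

**• Proof of the inequality.** Insert (6.9) in (6.5) and subtract $\frac3{224}$ times (6.10). We obtain

$$\mathcal G\le\int z^2\Big[\Big(\frac1{32}+\frac3{32}z^4-\frac{Iu}{4z^3}\Big)X+\Big(\frac1{32}-\frac3{640}z^2\Big)Z\Big].$$

The coefficient of $X$ is at most that of $Z$ provided $160Iu/z^4\ge60z^3+3z$. Put $\tau=z^4$. By (6.8) and the series for $u$, the left side of this condition is at least $36+18\tau+12\tau^2$. Since $z^3\le\frac14+\frac34\tau$, the right side is at most $18+45\tau$. The difference is $3(4\tau^2-9\tau+6)$, which is positive.

Hence $\mathcal G$ is bounded by the left side of (6.11) with $K=\frac1{32}z^3-\frac3{640}z^5$. By (6.8),

$$\frac{hK'}z\le\frac3{32}\Big(z-\frac{z^3}4\Big)\le\frac3{32}\int_0^zf_*^2\,dz_1 .$$

Since $\Phi'\le0$, one more integration by parts gives

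$$\mathcal G\le\frac3{64}\Big(\int f_*^2\Phi-\Phi(1)\int f_*^2\Big).$$

As $\Phi(1)>0$, this proves (6.7). By (6.1), $\mu^{(2)}<0$ whenever $q^2\ge3/64$.

**• Sharpness.** The bounds (6.9) and $M\le Iu$ give $\eta=\frac3{14}z^3+O(u)$. The same subtraction of (6.10) then yields

$$\mathcal G=\frac1{32}\int z^2(X+Z)+O\Big(\int\frac uz(X+Z)\Big).$$

Apply (6.11) with $K=z^3/32$ to the first term and with $K=u$ to the second. We get $\mathcal G=\frac3{64}\int\Phi+O(\int z\Phi)$.

Now take $w=\cos Qx$, for which $\Phi=a_Q^2/2$. By (2.3),

$$\int\Phi=\frac{3\pi^2}{64Q}+O(Q^{-2}),\qquad \int z\Phi=O(Q^{-2}).$$

Also $\Pi\le4\mu_*^2Q^{-2}\int\Phi$. Equation (6.1) becomes

$$2q\mu_*\,\mu^{(2)}\int f_*^2=\Big(\frac3{64}-q^2\Big)\frac{3\pi^2}{64Q}+O(Q^{-2}). \tag{6.12}$$

For every $q^2<3/64$, sufficiently fast stripes therefore raise the onset. This completes the proof of the statements following (1.3).

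## 7 Conclusion

In the probe limit, a periodic chemical potential of any shape and amplitude lowers the mean chemical potential needed for superconductivity. The transition is continuous. The opposite conclusions of [3] come from the mode truncation and from the polarization of the insulator. At large wave number the stripes generate a double-trace coupling, which carries the threshold from one quantization to the other.

Backreaction reinforces the effect for $\Delta=5/2$. For $\Delta=3/2$ it can oppose it, and the competition is decided at $q^2=3/64$.

The backreacted result has two limitations. It determines the coefficient of $\epsilon^2$, and we have not addressed the convergence of the series. It also locates only the linear instability of the soliton. At small $q$, a first-order transition to a condensed soliton or a black hole may occur earlier, as in the homogeneous model [2]. In that regime (1.3) gives the limit of metastability. Finding these first-order lines at finite modulation remains open.
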